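\documentclass[3p,12pt,sort&compress]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\so}{\mathfrak{so}}

\begin{document}
\begin{frontmatter}

\title{The integrable cases of the cohomogeneity one Ricci-flat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The principal orbits for which the cohomogeneity one Ricci-flat equations have a nontrivial generalized first integral, in the sense of Dancer and Wang, are classified. The orbit may be any compact homogeneous space $G/K$ with connected $K$ and multiplicity free isotropy representation, and the integral may have any degree in the momenta. Apart from the linear integral produced by a circle factor, integrals occur only for two isotropy summands. Either one summand is a line, or the orbit is locally a product of spaces of dimensions $(8,2)$, $(6,3)$ or $(5,5)$. It is also proved that outside these three pairs the cones are the only Ricci-flat doubly warped products with curved factors that can be written in closed form.
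\end{abstract}

\begin{keyword}
Ricci-flat metrics, cohomogeneity one, first integrals, Abel equations, invariant algebraic curves
\end{keyword}

\end{frontmatter}

\section{Introduction}

The integrability of the Einstein equations for metrics of cohomogeneity one matters both in geometry and in cosmology. In geometry these ordinary differential equations supply many of the known explicit complete Ricci-flat metrics. With the opposite sign of $dt^2$ they describe spatially homogeneous vacuum universes of arbitrary dimension. In both settings one would like to know for which principal orbits the equations can be integrated.

A.~Dancer and M.~Wang wrote the equations as a Hamiltonian flow on the level $H=0$ and started the search for \emph{generalized first integrals} \cite{DW00}, see also \cite{BDW}. These are finite sums of exponentials in the coordinates, with coefficients polynomial in the momenta, that are conserved on this level. Circle bundles over K\"ahler--Einstein manifolds give a classical integrable case \cite{BB,PP}. V.~Gavrilov, V.~Ivashchuk and V.~Melnikov integrated the equations for products of two curved Einstein manifolds of dimensions $(8,2)$, $(6,3)$ and $(5,5)$ \cite{GIM}. Dancer and Wang found quadratic integrals in these cases and used them to obtain explicit metrics \cite{DW00,DW99}. They also proved non-existence theorems for particular classes of orbits \cite{DW00}, classified the integrals of degree at most two with $C^1$ coefficients for two such classes \cite{DW04}, and showed that the Painlev\'e test for warped products singles out the total dimensions $10$ and $11$ \cite{DW01a,DW01b}. As far as we know, it has remained open whether some other orbit carries an integral, possibly of high degree.

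We answer this question for all compact orbits $G/K$ with connected $K$ and multiplicity free isotropy representation. If there are at least three isotropy summands, then all integrals are trivial unless the orbit has a local circle factor. If there are two summands, then the cases named above are the only ones. We put no bound on the degree and no further condition on the orbit.

The absence of an integral does not prevent individual solutions from being explicit. For doubly warped products we settle this question too. Outside the three exceptional pairs, no solution other than the cone can be expressed through algebraic functions, quadratures and solutions of linear differential equations, whichever radial coordinate is used. This applies in particular to the complete Ricci-flat metrics of C.~B\"ohm \cite{Bohm}.

Section~\ref{S:Int} contains the statement of the classification and its proof for three or more summands. In Section~\ref{S:Two} we treat two summands by studying algebraic solutions of an Abel equation. Section~\ref{S:Ex} deals with doubly warped products. A lemma from differential algebra needed there is proved in the Appendix.

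\section{Generalized first integrals}\label{S:Int}

Let $G$ be a compact connected Lie group and let $K$ be a closed connected subgroup. We fix an invariant inner product on the Lie algebra of $G$ and write
\[
\mathfrak g=\mathfrak k\oplus\p_1\oplus\dots\oplus\p_r,\qquad r\geq2,
\]
where the $K$-modules $\p_i$ are assumed irreducible and pairwise inequivalent. Put $d_i=\dim\p_i$, $d=(d_1,\dots,d_r)$ and $n=\sum d_i$. An invariant metric $g_q$ on $G/K$ is obtained by multiplying the inner product on $\p_i$ by $e^{q_i}$. According to \cite{WZ}, its scalar curvature is
\begin{equation}\label{Scal}
S=\sum_i\Bigl(d_iC_i+\frac12\sum_{j,k}[ijk]\Bigr)e^{-q_i}-\frac14\sum_{i,j,k}[ijk]\,e^{q_k-q_i-q_j}.
\end{equation}
Here $[ijk]$ is the sum of the squares of the structure constants over orthonormal bases of $\p_i$, $\p_j$, $\p_k$; it is symmetric in the three indices. The Casimir constant $C_i$ vanishes if $d_i=1$ and is positive otherwise.

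The vectors $w$ such that $e^{w\cdot q}$ has a nonzero coefficient in \eqref{Scal} are called weights. Let $e_1,\dots,e_r$ be the standard basis of $\R^r$. We need two properties.
\begin{itemize}
\item[(W1)] Every weight satisfies $\sum w_i=-1$ and $w_j+w_k\geq-2$ for $j\neq k$.
\item[(W2)] If $d_j\geq2$, then $-e_j$ is a weight, since its coefficient is at least $d_jC_j$. At most one index has $d_j=1$, since a one-dimensional module is trivial.
\end{itemize}

The Ricci-flat metrics $dt^2+g_{q(t)}$ correspond, after a change of time, to the trajectories on the level $H=0$ of the Hamiltonian \cite{DW00}
\begin{equation}\label{Ham}
H=J(p)-V(q),\qquad J(p)=\frac{(\sum p_i)^2}{n-1}-\sum_i\frac{p_i^2}{d_i},\qquad V=e^{d\cdot q}S.
\end{equation}
We write $J(\cdot,\cdot)$ for the bilinear form of $J$. It has signature $(1,r-1)$, and a vector $a$ is called timelike if $J(a)>0$. The exponents of $V$ form the set $\mathcal A=\{d+w\}$, where $w$ runs over the weights. If $\sum u_i=\sum w_i=-1$, then
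\begin{equation}\label{Jform}
J(d+u,d+w)=1-\sum_i\frac{u_iw_i}{d_i}.
\end{equation}
In particular, $d-e_j$ is timelike when $d_j\geq2$.

Let $\mathcal R$ be the ring of finite sums $F=\sum_cF_c(p)e^{c\cdot q}$ with $c\in\R^r$ and $F_c\in\C[p]$. An element $F\in\mathcal R$ is a \emph{generalized first integral}, or simply an integral, if $\{F,H\}=\Phi H$ for some $\Phi\in\mathcal R$. It is \emph{trivial} if it is constant on $H=0$. We call the unordered pairs $\{8,2\}$, $\{6,3\}$, $\{5,5\}$ \emph{exceptional}. They come from the solutions of $4/d_1+1/d_2=1$ in positive integers.

\begin{theorem}\label{T:Main}
\textup{(i)} Let $r\geq3$. If no summand $\p_i$ is central in $\mathfrak g$, then every generalized first integral is trivial. If some summand is central, then the integrals are, modulo $H$, the polynomials in one nonzero linear function of $p$.

\textup{(ii)} Let $r=2$. A nontrivial generalized first integral exists if and only if either $\min(d_1,d_2)=1$, or $[112]=[122]=0$ and the pair $\{d_1,d_2\}$ is exceptional.
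\end{theorem}

The condition $[112]=[122]=0$ says that $G/K$ is locally a product of two isotropy irreducible spaces.

\textit{Consequence.} The system has $r-1$ generalized first integrals that are independent on $H=0$ only in the cases listed in (ii).

\textit{Remark.} The $27$-dimensional example of \cite{DW99} has a torus of dimension greater than one as a fibre of the orbit, so it lies outside our hypotheses.

We shall use a grading of $\mathcal R$. To the product of $e^{c\cdot q}$ and a monomial of degree $m$ in $p$ assign the class of $(m,c)$ in the quotient of $\Z\oplus\R^r$ by the subgroup generated by the elements $(2,-a)$, $a\in\mathcal A$. The function $H$ and the operator $\{\cdot,H\}$ are homogeneous. Hence the homogeneous components of an integral are integrals.

Recall that $\C[p]$ is the direct sum of $J\,\C[p]$ and the space of polynomials harmonic with respect to $J$. This space is graded and invariant under the isometries of $J$. Replacing $J$ by $V$ repeatedly, we bring every element of $\mathcal R$, modulo $H$, to a \emph{reduced} form in which all $F_c$ are harmonic.

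The next lemma examines the extreme exponents of an integral, as is done in \cite{KT,DW00}. By $\partial_a$ we denote differentiation with respect to $p$ in the direction $a$.

\begin{lemma}\label{L:Lead}
Let $r\geq3$ and let $F\neq0$ be a reduced homogeneous integral. Then $F_0\neq0$. For each vertex $a$ of the convex hull of $\mathcal A$, the polynomial $F_0$ is congruent modulo $J$ to a polynomial annihilated by $\partial_a$.
\end{lemma}

\begin{proof}
Let $\ell$ be a linear function that is positive on $\mathcal A$, and let $c$ be an exponent of $F$ with the least value of $\ell$. All exponents of $\{F,H\}$, and therefore all exponents of $\Phi$, have $\ell\geq\ell(c)$. The coefficients of $e^{c\cdot q}$ give $2J(c,p)F_c=\Phi_cJ$. Since $J$ is irreducible and does not divide $F_c$, we get $c=0$. Thus $F_0\neq0$. Varying $\ell$, we see that all exponents of $F$ and $\Phi$ lie in the convex cone generated by $\mathcal A$.

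By homogeneity the exponents of $F$ are integer combinations of elements of $\mathcal A$. All elements of $\mathcal A$ have the same coordinate sum. So an exponent on the ray through the vertex $a$ is an integer multiple of $a$. This ray is extremal in the cone. Keeping only the terms on it, we find that $\sum_{m\geq0}F_{ma}e^{ma\cdot q}$ is an integral of $J-Ae^{a\cdot q}$, where $Ae^{a\cdot q}$ is the corresponding term of $V$. On the zero level of this Hamiltonian the integral equals the polynomial $\sum_mF_{ma}(J/A)^m$, and $\dot p=J(p)\,a$. Hence this polynomial is annihilated by $\partial_a$.
\end{proof}

For a homogeneous polynomial $f$, let $\mathcal S$ be the set of all $a\in\R^r$ such that $f$ is congruent modulo $J$ to an element of $\ker\partial_a$. In a fixed degree the spaces $\ker\partial_a$, $a\neq0$, have constant dimension and contain no nonzero multiple of $J$. So membership in $\mathcal S$ is a rank condition, and $\mathcal S$ is a real algebraic cone. If $a\in\mathcal S$ is not null, then the reflection $s_a$ in $a$ fixes $f$ modulo $J$ and therefore preserves $\mathcal S$.

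\begin{lemma}\label{L:Plane}
If $a,b\in\mathcal S$ span a plane of signature $(1,1)$ and $J(a,b)\neq0$, then this plane is contained in $\mathcal S$.
\end{lemma}

\begin{proof}
If neither vector is null, then $s_as_b$ acts on the plane, up to sign, as a nontrivial hyperbolic rotation. The orbit of the line $\R a$ is infinite, and the claim follows because $\mathcal S$ is algebraic. If $a$ is null and $b$ is not, we replace $b$ by $s_ba$. So we may assume that both vectors are null. Write $p=\xi a+\eta b+z$ with $z$ orthogonal to the plane. Then $f\equiv f_1(\eta,z)\equiv f_2(\xi,z)$ modulo $J$. The ring $\C[p]/(J)$ is graded by $\deg\xi=1$, $\deg\eta=-1$, $\deg z=0$. Comparing components gives $f\equiv f_1(0,z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}\textup{(i)}]
Let $F\neq0$ be a reduced homogeneous integral, and define $\mathcal S$ by the homogeneous polynomial $f=F_0$. By Lemma~\ref{L:Lead}, all vertices belong to $\mathcal S$. Let $U$ be their span. By (W2), it contains two independent timelike vectors $d-e_j$ and $d-e_k$. In particular, $U$ is Lorentzian.

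We first find a timelike vector in $\mathcal S\cap U$. There is nothing to prove if a vertex is timelike. A null vertex cannot be orthogonal to all the vertices, so in its presence Lemma~\ref{L:Plane} applies. Suppose that all vertices are spacelike, and let $W$ be the group generated by their reflections. A timelike line in $U$ preserved by $W$ would be orthogonal to $U$, which is impossible. A bounded subgroup of $O(U)$ does preserve a timelike line, so $W$ is unbounded. Hence $J(ga,b)^2>J(a)J(b)$ for some $g\in W$ and some vertices $a,b$. Now Lemma~\ref{L:Plane} applies to $ga$ and $b$.

Let $T$ be a maximal linear subspace of $\mathcal S\cap U$ containing a timelike vector. If a vertex $b\notin T$ were not orthogonal to $T$, then Lemma~\ref{L:Plane} would apply to $b$ and every vector in a nonempty open subset of $T$. This would give $T+\R b\subset\mathcal S$. Therefore every vertex lies in $T$ or in the negative definite space $T^\perp$.

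Suppose that some vertices lie in $T^\perp$, and let $z=d+u$ be the point of their convex hull at which $J$ is largest. Then $J(z,b)\leq J(z)\leq0$ for these vertices, and $J(z,b)=0$ for the others. So $J(z,\cdot)\leq0$ on $\mathcal A$. Applying \eqref{Jform} to $d-e_j$ and $d-e_k$, we obtain $u_j\leq-d_j\leq-2$ and $u_k\leq-2$. This contradicts (W1). Thus $T=U$.

It follows that the harmonic polynomial $F_0$ is invariant under $O(U)$. Hence it is congruent modulo $J$ to a polynomial in the functions $J(c,p)$, $c\in U^\perp$. These functions are integrals because $\dot p\in U$. Subtracting this polynomial from $F$ and using Lemma~\ref{L:Lead} again, we conclude that $F$ equals it modulo $H$.

It remains to find $U$. The vectors $d-e_i$ form a basis of $\R^r$, and $d+w=-\sum w_i(d-e_i)$. By (W2), the codimension of $U$ is at most one. It equals one exactly when there is an index $i$ with $d_i=1$ and $w_i=0$ for all weights. By \eqref{Scal}, this means that $[ijk]=0$ for all $j,k$, that is, $\p_i$ is central.
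\end{proof}

The existence part of Theorem~\ref{T:Main}(ii) is known \cite{DW00,DW99}. We include a short verification.

\begin{lemma}\label{L:Exist}
In the cases listed in Theorem~\ref{T:Main}\textup{(ii)} there is a nontrivial integral quadratic in $p$.
\end{lemma}

\begin{proof}
We have $V=Ae^{a\cdot q}+A'e^{a'\cdot q}$, where we take $a=d-e_2$, $a'=d+e_1-2e_2$ if $d_1=1$, and $a=d-e_1$, $a'=d-e_2$ if $4/d_1+1/d_2=1$. The value $A'=0$ is allowed. In both cases $c=2a-a'$ is null, $a'$ is not null, and $g=J(a,c)\neq0$. Write $a=\theta+mc$ with $\theta$ null. Then $a'=2\theta+(2m-1)c$, so $2m\neq1$, and $gJ(p)=2J(c,p)J(\theta,p)$. Put
\[
F=J(c,p)^2e^{-2\theta\cdot q}-\frac{gA'}{2m-1}\,e^{(2m-1)c\cdot q}.
\]
Differentiation gives $\{F,H\}=-2gJ(c,p)e^{-2\theta\cdot q}H$.
\end{proof}

\section{Invariant algebraic curves for orbits with two summands}\label{S:Two}

In this section $r=2$ and $d_1,d_2\geq2$. With $x=e^{q_1-q_2}$, formula \eqref{Scal} becomes
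\begin{equation}\label{Qdef}
S=e^{-q_1}Q(x),\qquad Q=-A_4x^{-1}+A_1+A_2x-A_3x^2,
\end{equation}
where $A_1A_2\neq0$, $A_3=[122]/4$ and $A_4=[112]/4$. We set
\[
\alpha=\frac{d_1}{n},\qquad\beta=\frac{d_2}{n},\qquad\gamma=\frac{\sqrt{d_1d_2(n-1)}}{n},\qquad B(x)=\beta-\frac{xQ'(x)}{Q(x)}.
\]
For every real $m$ one has
\begin{equation}\label{Ident}
\gamma^2-(\beta+m)^2=\frac{d_1d_2}{n}\Bigl(1-\frac{(m+1)^2}{d_1}-\frac{m^2}{d_2}\Bigr).
\end{equation}
In particular $\gamma>\beta$, and similarly $\gamma>\alpha$.

Let a dot now denote the derivative with respect to the arc length $t$. Put $\tau=d\cdot\dot q/2$, $\sigma=(\dot q_1-\dot q_2)/2$ and $y=\sqrt{(n-1)/(d_1d_2)}\;\tau/\sigma$. The Ricci-flat equations read
\begin{equation}\label{RF}
\dot\tau=S-\tau^2,\qquad\dot\sigma=-\tau\sigma+\frac{n}{d_1d_2}BS,\qquad S=\frac{d_1d_2}{n}\sigma^2(y^2-1).
\end{equation}
Since $\dot x=2\sigma x$, they lead to the Abel equation
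\begin{equation}\label{Abel}
xy_x=R(x,y),\qquad R=\tfrac12(y^2-1)\{\gamma-B(x)y\}.
\end{equation}
For products, a reduction of this kind appears in \cite{GIM}.

We call algebraic functions $y_1,\dots,y_N$, $N\geq1$, a \emph{balanced family} if they are the roots, counted with multiplicity, of a polynomial in $\C(x)[y]$, each of them solves \eqref{Abel}, none is identically $\pm1$, and
\begin{equation}\label{Trace}
\sum_{j=1}^Ny_j(x)=k+\frac{h}{B(x)}\qquad\text{for some }k,h\in\C.
\end{equation}
To obtain such a family from an integral we express the cofactor of an invariant curve through its branches, as in \cite{Demina}.

\begin{lemma}\label{L:Trace}
If there is a nontrivial integral, then there is a balanced family.
\end{lemma}

\begin{proof}
The functions $P_\pm=\sqrt{d_1d_2/n}\;e^{d\cdot q/2}\sigma(y\pm1)$ are linear forms in $p$, and $J=P_+P_-$. Take a nontrivial homogeneous integral $F$ and put $a=d-e_1$. Then $F$ is a linear combination of monomials $P_+^iP_-^jx^le^{(c+ma)\cdot q}$ with integers $i,j,l,m$, where $c$ and $M=i+j+2m$ are fixed. On $H=0$ we have $e^{a\cdot q}=P_+P_-/Q$ and $P_+/P_-=(y+1)/(y-1)$. Therefore
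\[
F=e^{c\cdot q}P_-^M\,\Theta(x,y),\qquad\Theta=\mu(x)(y-1)^{m_1}(y+1)^{m_2}\prod_{j=1}^N\{y-y_j(x)\},
\]
where $\Theta\in\C(x,y)$, $m_1,m_2\in\Z$ and $y_j\not\equiv\pm1$.

Let $D$ be the derivative along trajectories with respect to $\log x$. From \eqref{RF} we find $D\log P_-=(y+1)(\gamma-B)/2$ and $D(c\cdot q)=c'+c''y$ with constants $c',c''$. Hence
\begin{equation}\label{Cof}
\frac{x\Theta_x+R\Theta_y}{\Theta}=-c'-c''y-\frac M2(y+1)(\gamma-B).
\end{equation}
The right-hand side has no pole at $y=y_j$, so each $y_j$ solves \eqref{Abel}. A factor $y-\eta$ of $\Theta$ then contributes to the left-hand side the polynomial
\[
\frac{R(x,y)-R(x,\eta)}{y-\eta}=-\frac B2y^2+\frac{\gamma-B\eta}{2}\,y+(\text{terms free of }y).
\]
The coefficients of $y^2$ and $y$ in \eqref{Cof} give $m_1+m_2+N=0$ and relation \eqref{Trace} with $k=m_2-m_1-M$ and $h=2c''+M\gamma$.

If $N=0$, then $k=0$ because $B$ is not constant. So $M=2m_2=-2m_1$, and $F=e^{c\cdot q}\mu(x)V^{m_2}$ depends on $q$ only. The velocities of the trajectories through a point span the $q$-plane. Hence $F$ is constant, a contradiction.
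\end{proof}

We compare the two sides of \eqref{Trace} at $x=0$ and $x=\infty$. Put $b_0=B(0)$ and $b_\infty=-B(\infty)$, so that
\[
b_0=\begin{cases}\beta,&A_4=0,\\1+\beta,&A_4\neq0,\end{cases}\qquad
b_\infty=\begin{cases}\alpha,&A_3=0,\\1+\alpha,&A_3\neq0.\end{cases}
\]
Note that $B'(0)\neq0$. Interchanging the summands replaces $(x,y,B)$ by $(1/x,-y,-B)$. It exchanges $b_0$ and $b_\infty$ and changes the sign of $k$ in \eqref{Trace}. We call the point $0$ \emph{resonant} if $\gamma-b_0$ is the reciprocal of a positive integer, and likewise for $\infty$.

\begin{lemma}\label{L:Series}
Let $y\not\equiv\pm1$ be a Puiseux series at $x=0$ satisfying \eqref{Abel}. Then $\gamma\neq b_0$, and $y(0)$ is a real number not less than $\min(1,\gamma/b_0)$. If $\gamma>b_0$ and $0$ is not resonant, then one of the following holds:
\begin{itemize}
\item[\textup{(I)}] $y(0)=1$ and the coefficient of $x^1$ in $y$ is zero;
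\item[\textup{(II)}] $y=k_*+h_*/B+O(x^2)$, where
$k_*=\dfrac{2\gamma}{\gamma^2-b_0^2+2b_0}$ and $h_*=\gamma-b_0k_*$.
\end{itemize}
\end{lemma}

\begin{proof}
The series has no negative exponents, since otherwise the leading term of $By^3$ could not cancel. So $y(0)\in\{1,-1,\gamma/b_0\}$. If $y(0)=\pm1$, we divide \eqref{Abel} by $y\mp1$ and see that the leading exponent of $y\mp1$ is $\pm\gamma-b_0$. It must be positive. Thus $y(0)\neq-1$, and $y(0)=1$ is possible only if $\gamma>b_0$. This proves the first assertion.

Let $\rho=\gamma-b_0>0$. If $y=1+u$ with $u(0)=0$, then $xu_x-\rho u=u\,\varphi(x,u)$, where $\varphi$ is a power series without constant term. By induction, all exponents of $u$ have the form $i\rho+j$ with integers $i\geq1$, $j\geq0$. In the non-resonant case none of them equals $1$.

At the point $(0,\gamma/b_0)$ we have $R_y=-\nu$, where $\nu=(\gamma^2-b_0^2)/(2b_0)>0$. Hence exactly one Puiseux solution passes through this point, and it is a power series. Its coefficient of $x$ is $-\nu\gamma B'(0)/\{(1+\nu)b_0^2\}$. This gives (II), since $h_*=\nu\gamma/(1+\nu)$.
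\end{proof}

\begin{lemma}\label{L:Res}
Suppose that a balanced family exists, and exclude the case in which $A_3=A_4=0$ and $\{d_1,d_2\}$ is exceptional. If $\gamma\geq b_0$, then the point $0$ is resonant. If $A_4=0$, then $4/d_1+1/d_2=1$. The same holds with the summands interchanged.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Series}, $\gamma\neq b_0$. Assume that $\gamma>b_0$ and that $0$ is not resonant. Let $L$ of the $N$ series at $0$ be of type (II). The coefficients of $x^0$ and $x^1$ in \eqref{Trace} give
\[
h=Lh_*,\qquad k=N-L+Lk_*>0.
\]
Lemma~\ref{L:Series} at $x=\infty$ gives $k-h/b_\infty\leq-N\min(1,\gamma/b_\infty)$. Since $L\leq N$, it follows that $L>0$ and $h_*-b_\infty k_*\geq\min(b_\infty,\gamma)$. The left-hand side equals $\gamma-k_*(b_0+b_\infty)$ and is less than $\gamma$. Therefore
\begin{equation}\label{Ineq}
\gamma-b_\infty\geq k_*(b_0+b_\infty)>0.
\end{equation}

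If $\infty$ were not resonant, the same comparison of coefficients there would give $k<0$. So $\gamma-b_\infty=1/m$ with a positive integer $m$. Then $1/2<\gamma<3$, and consequently $k_*\geq2\gamma/(\gamma^2+1)>3/5$. The sum $b_0+b_\infty$ is $1$, $2$ or $3$. Thus \eqref{Ineq} forces $m=1$ and $b_0+b_\infty=1$. This means that $A_3=A_4=0$ and $\gamma=\alpha+1$. By \eqref{Ident} with the indices interchanged, we are in the excluded case. The first assertion is proved.

If $A_4=0$, then $b_0=\beta<\gamma$, so $\gamma=\beta+1/l$ with a positive integer $l$. By \eqref{Ident},
\[
\frac{(l+1)^2}{d_1}+\frac1{d_2}=l^2.
\]
For $l=2$ this gives $2<d_1<3$, and for $l\geq3$ it gives $d_1<2$. Hence $l=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}\textup{(ii)}]
In view of Lemmas~\ref{L:Exist} and~\ref{L:Trace}, it suffices to derive a contradiction from the hypotheses of Lemma~\ref{L:Res}. Observe that if $A_3\neq0$, then the bracket $\Lambda^2\p_2\to\p_1$ is nonzero, so $\p_1$ is a submodule of $\Lambda^2\p_2$. Similarly, $A_4\neq0$ implies $\p_2\subset\Lambda^2\p_1$.

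Suppose that $A_3A_4=0$, say $A_4=0$. Then $(d_1,d_2)$ is $(8,2)$, $(6,3)$ or $(5,5)$, and so $A_3\neq0$. The inequality $d_1\leq d_2(d_2-1)/2$ leaves only $(5,5)$. But then $\gamma=b_\infty=3/2$, contrary to Lemma~\ref{L:Series}.

Now let $A_3A_4\neq0$ and $d_1\geq d_2$. If $d_2=2$ or $4$, then all irreducible submodules of $\Lambda^2\p_2$ have dimension less than $d_2$. If $d_2=3$, then $\Lambda^2\p_2\cong\p_2$. Hence $d_2\geq5$. The pair $(5,5)$ is excluded as before. For the remaining pairs \eqref{Ident} gives $\gamma>b_0$ and $\gamma>b_\infty$. By Lemma~\ref{L:Res},
\[
\gamma=1+\beta+\frac1l=1+\alpha+\frac1m
\]
with integers $1\leq l\leq m$. In particular, $d_1d_2(n-1)$ is a square. This rules out $d_2=5$, because then $6\leq d_1\leq10$ and the product is one of $300$, $385$, $480$, $585$, $700$.

From $\gamma^2-\beta^2=\beta(d_1-1)$, $\gamma^2-\alpha^2=\alpha(d_2-1)$ and $\alpha+\beta=1$ we obtain
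\[
d_1=5+\frac{8m-2l+2}{lm+l-m},\qquad d_2=5+\frac{8l-2m+2}{lm+m-l}.
\]
The condition $d_2\geq6$ means $m(l+3)\leq9l+2$. It leaves the pairs $(l,l)$ with $l\leq6$, the pairs $(l,l+1)$ with $l\leq4$, and $(2,4)$. The number $d_2$ is an integer only for $(l,m)=(1,1)$, $(1,2)$, $(2,4)$. These give $(d_1,d_2)=(13,13)$, $(21,7)$, $(10,6)$.

Let $\mathfrak h$ be the image of $\mathfrak k$ in $\so(\p_2)$. Both summands are irreducible $\mathfrak h$-modules.
\begin{itemize}
\item The irreducible subalgebras of $\so(13)$ are $\so(3)$ and $\so(13)$. Each has only one irreducible module of dimension $13$, whereas $\p_1\not\cong\p_2$.
\item For $(21,7)$ the module $\Lambda^2\p_2\cong\p_1$ is irreducible and contains $\mathfrak h$, so $\mathfrak h=\so(7)$. But $\Lambda^2\so(7)$ has constituents of dimensions $21$ and $189$ and does not contain $\p_2$.
\item The irreducible subalgebras of $\so(6)$ are $\so(6)$, $\mathfrak u(3)$, $\mathfrak{su}(3)$ and $\so(3)\oplus\so(2)$. For them $\Lambda^2\R^6$ decomposes as $15$, $1+6+8$, $1+6+8$ and $1+3+5+6$. No constituent has dimension $10$.
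\end{itemize}
All three cases are impossible, and the theorem follows.
\end{proof}

\section{Examples: doubly warped products}\label{S:Ex}

Let $(M_1,g_1)$ and $(M_2,g_2)$ be Einstein manifolds of dimensions $d_1,d_2\geq2$ with nonzero scalar curvatures $A_1,A_2$ of any signs. They need not be homogeneous. We consider Ricci-flat metrics
\begin{equation}\label{Warp}
f_0(s)^2ds^2+f_1(s)^2g_1+f_2(s)^2g_2
\end{equation}
with an arbitrary radial coordinate $s$. They satisfy \eqref{RF} with $e^{q_i}=f_i^2$ and $A_3=A_4=0$. Lemmas~\ref{L:Series} and~\ref{L:Res} use neither the group nor the signs of $A_1$ and $A_2$, so they remain valid. After rescaling $x$ we have $B=\beta-x/(1+x)$.

\begin{theorem}\label{T:Curves}
Suppose that $\{d_1,d_2\}$ is not exceptional. Then $y=\pm1$ are the only algebraic solutions of \eqref{Abel}, and the equation
\begin{equation}\label{Proj}
x\psi_x+R\psi_y+2R_y\psi+R_{yyy}=0
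\end{equation}
has no solution $\psi\in\C(x,y)$.
\end{theorem}

\begin{proof}
Let $y_1,\dots,y_N$ be the conjugates of an algebraic solution other than $\pm1$. At a finite point $x\neq0,-1$ no branch takes the value $\pm1$, by uniqueness of solutions. Hence
\[
\prod_{j=1}^N\frac{y_j+1}{y_j-1}=Cx^m(1+x)^{-k},\qquad m,k\in\Z.
\]
We apply $x\,d/dx$ to the logarithm of both sides and use \eqref{Abel}. The result is $B\sum y_j-N\gamma=m-k\beta+kB$. So the family is balanced, which contradicts Lemma~\ref{L:Res}.

Let $\psi$ be a rational solution of \eqref{Proj}. If $\psi$ has a pole along $y=\eta(x)$, then the most singular term in \eqref{Proj} shows that $\eta$ solves \eqref{Abel}. Thus $\eta=\pm1$. A leading term $a(x)y^m$ of $\psi$ at $y=\infty$ contributes $-(m+6)Ba\,y^{m+2}/2$ to \eqref{Proj}, while $R_{yyy}=-3B$. Hence $m=-2$, and the coefficients of $y^0$ and $y^{-1}$ give
\begin{equation}\label{PsiInf}
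\psi=-\frac{3}{2y^2}-\frac{\gamma}{B(x)\,y^3}+O(y^{-4}).
\end{equation}
In particular, $\psi$ is the sum of its principal parts:
\[
\psi=\sum_{j\geq1}\Bigl\{\frac{u_j(x)}{(y-1)^j}+\frac{v_j(x)}{(y+1)^j}\Bigr\}.
\]
The principal parts of \eqref{Proj} at $y=\pm1$ form a linear differential system for the finitely many functions $u_j,v_j$. Its coefficients are holomorphic for $x\neq0,-1$. So these functions are holomorphic at the zero $x=\beta/\alpha$ of $B$. The coefficient of $y^{-3}$ in $\psi$ is a linear combination of them with constant coefficients. This contradicts \eqref{PsiInf}.
\end{proof}

We say that functions of $s$ have \emph{closed form} if they lie in the last field of a tower
\begin{equation}\label{Tower}
\C(s)=E_0\subset E_1\subset\dots\subset E_m
\end{equation}
of differential fields of meromorphic germs, where $E_i$ is generated over $E_{i-1}$ by the entries of a fundamental matrix of a linear differential system with coefficients in $E_{i-1}$. This allows algebraic functions, exponentials, quadratures, and Bessel or hypergeometric functions of quantities already constructed.

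\begin{theorem}\label{T:Closed}
Suppose that $\{d_1,d_2\}$ is not exceptional. If the metric \eqref{Warp} is Ricci-flat and $f_1$, $f_2$ have closed form, then $f_1/f_2$ is constant, so that the metric is a cone.
\end{theorem}

\begin{proof}
Assume that $f_1/f_2$ is not constant. The function $y$ is a ratio of linear combinations of $f_1'/f_1$ and $f_2'/f_2$, so $x$ and $y$ have closed form. By \eqref{Qdef} and \eqref{RF}, $y\not\equiv\pm1$. Theorem~\ref{T:Curves} shows that $x$ and $y$ are algebraically independent over $\C$. By Lemma~\ref{L:Param} of the Appendix, equation \eqref{Proj} has a rational solution. This contradicts Theorem~\ref{T:Curves}.
\end{proof}

\textit{Consequence.} Let $A_2>0$. Unless $\{d_1,d_2\}$ is exceptional, B\"ohm's complete Ricci-flat metric on $\R^{d_1+1}\times M_2$ \cite{Bohm} has no closed form in any radial coordinate. The first example is $\R^3\times S^2$. For the exceptional pairs the equations are integrated by quadratures in \cite{GIM,DW99}.

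\section{Conclusion}

We have determined all compact principal orbits with connected isotropy group and multiplicity free isotropy representation whose Ricci-flat equations admit a nontrivial generalized first integral. The known integrable cases exhaust the list, and integrals of higher degree produce no new ones. For doubly warped products with curved factors, the three exceptional pairs are also the only ones that admit a non-conical solution in closed form. Orbits with repeated summands or disconnected isotropy group, and the equations with a nonzero Einstein constant, are not covered by our results.

\section{Appendix}

Equation \eqref{Proj} describes the transversely projective structures of the foliation defined by \eqref{Abel}. Casale related such structures to first integrals built from solutions of linear equations \cite{Casale}. We need a version for one parametrized solution. Its proof also rests on Lie's theorem \cite{Lie}, which we use in the following form. Call a subalgebra of $\C[[\epsilon]]\partial_\epsilon$ transitive if some element does not vanish at $\epsilon=0$. Then a finite-dimensional transitive subalgebra is contained in $\langle\partial_\epsilon,\epsilon\partial_\epsilon,\epsilon^2\partial_\epsilon\rangle$ after a formal change of $\epsilon$.

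\begin{lemma}\label{L:Param}
Let $P\in\C(x,y)$. Suppose that $x(s)$ and $y(s)$ have closed form, are algebraically independent over $\C$, and satisfy $y'=P(x,y)x'$. Then the equation
\[
\psi_x+P\psi_y+2P_y\psi+P_{yyy}=0
\]
has a solution in $\C(x,y)$.
\end{lemma}

\begin{proof}
Let $x,y\in E_m$ as in \eqref{Tower}, and put $\partial=d/ds$. By adjoining Picard--Vessiot extensions repeatedly we obtain a differential field $E\supset E_m$ with constants $\C$, differentially algebraic over $\C(s)$, over which every linear system has a fundamental matrix. Let $\mathfrak d$ be the complex Lie algebra of derivations of $E$ over $\C(s)$ that commute with $\partial$. We claim:
\begin{equation}\label{Sep}
\text{a form in }\Omega_{E/\C}\text{ that vanishes on }\partial\text{ and on }\mathfrak d\text{ is zero.}
\end{equation}
Indeed, the forms vanishing on $\partial$ make up a complement of $E\,ds$. With the Lie derivative along $\partial$, this complement is a union of finite-dimensional differential modules. So it has a basis of horizontal forms. The coordinate functionals of this basis, extended by zero on $ds$, belong to $\mathfrak d$. This proves \eqref{Sep}.

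Solving the variational equations in $E$, we find a series $Y=y+y_1\epsilon+\dots\in E[[\epsilon]]$ with $y_1\neq0$ and $\partial Y=P(x,Y)\,\partial x$. For $\delta\in\mathfrak d$, both $\delta Y-P(x,Y)\,\delta x$ and $Y_\epsilon$ solve the linear equation $\partial Z=P_y(x,Y)\,\partial x\cdot Z$. Hence
\[
\delta Y-P(x,Y)\,\delta x=\pi_\delta(\epsilon)\,Y_\epsilon,\qquad\pi_\delta\in\C[[\epsilon]].
\]
The relation $\xi Y=P(x,Y)\,\xi x$ holds for the derivations $\xi=\delta-\pi_\delta\partial_\epsilon$ and passes to commutators. Therefore $\delta\mapsto-\pi_\delta\partial_\epsilon$ is a homomorphism of Lie algebras. The form $\omega=dy-P\,dx$ is nonzero, vanishes on $\partial$, and satisfies $\omega(\delta)=\pi_\delta(0)y_1$. By \eqref{Sep}, the image of $\mathfrak d$ is transitive.

Let $\mathfrak d_i$ consist of the elements of $\mathfrak d$ that vanish on $E_i$, and let $\mathfrak a_i$ be its image. Let $Z_i$ be the fundamental matrix generating $E_i$. The map $\delta\mapsto Z_i^{-1}\delta Z_i$ is a homomorphism from $\mathfrak d_{i-1}$ to the constant matrices, with kernel $\mathfrak d_i$. So $\mathfrak a_i$ is an ideal of finite codimension in $\mathfrak a_{i-1}$. A nonzero ideal of a transitive algebra is transitive, because the bracket with a non-vanishing field lowers the order of vanishing by one. If $\mathfrak a_0$ were infinite-dimensional, then all $\mathfrak a_i$ would be transitive. But $\mathfrak a_m$ is not, since $\mathfrak d_m$ annihilates $x$ and $y$. Thus $\mathfrak a_0$ is finite-dimensional. By Lie's theorem we may assume that $\pi_\delta'''=0$ for all $\delta$.

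Put $\Psi=-\{Y;\epsilon\}/Y_\epsilon^2$, where $\{Y;\epsilon\}$ is the Schwarzian derivative, and let $\psi\in E$ be the constant term of $\Psi$. The chain rule for the Schwarzian derivative gives
\begin{equation}\label{PsiEq}
\partial\psi=-(2P_y\psi+P_{yyy})\,\partial x.
\end{equation}
For $\delta\in\mathfrak d$, the derivation $\xi=\delta-(\delta x/\partial x)\,\partial$ satisfies $\xi Y=\pi_\delta Y_\epsilon$. Since $\pi_\delta'''=0$, the same rule gives $\xi\Psi=\pi_\delta\Psi_\epsilon$. So $\xi\psi=0$ whenever $\pi_\delta(0)=0$. In other words, the form $d\psi+(2P_y\psi+P_{yyy})\,dx$ vanishes on $\partial$ and on the hyperplane of $\mathfrak d$ on which $\omega$ vanishes. By \eqref{Sep}, it is a multiple of $\omega$.

Hence $d\psi\in E\,dx+E\,dy$, and $\psi$ is algebraic over $\C(x,y)$. On this field the derivation $(\partial x)^{-1}\partial$ acts as $\partial_x+P\partial_y$. By \eqref{PsiEq}, the average of the conjugates of $\psi$ is the required rational solution.
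\end{proof}

\begin{thebibliography}{99}

\bibitem{DW00}
A.~Dancer, M.~Y. Wang, The cohomogeneity one Einstein equations from the Hamiltonian viewpoint, J. Reine Angew. Math. 524 (2000) 97--128.

\bibitem{BDW}
A.~Betancourt de la Parra, A.~Dancer, M.~Y. Wang, A Hamiltonian approach to the cohomogeneity one Ricci soliton equations and explicit examples of non-K\"ahler solitons, J. Math. Phys. 57 (2016) 122501.

\bibitem{BB}
L.~B\'erard-Bergery, Sur de nouvelles vari\'et\'es riemanniennes d'Einstein, Publ. Inst. \'Elie Cartan (Nancy) 6 (1982) 1--60.

\bibitem{PP}
D.~N. Page, C.~N. Pope, Inhomogeneous Einstein metrics on complex line bundles, Class. Quantum Grav. 4 (1987) 213--225.

\bibitem{GIM}
V.~R. Gavrilov, V.~D. Ivashchuk, V.~N. Melnikov, Multidimensional integrable vacuum cosmology with two curvatures, Class. Quantum Grav. 13 (1996) 3039--3056.

\bibitem{DW99}
A.~Dancer, M.~Y. Wang, Integrable cases of the Einstein equations, Comm. Math. Phys. 208 (1999) 225--243.

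\bibitem{DW04}
A.~Dancer, M.~Y. Wang, On conserved quantities of certain cohomogeneity one Ricci-flat equations, Proc. R. Soc. A 460 (2004) 1359--1380.

\bibitem{DW01a}
A.~Dancer, M.~Y. Wang, The cohomogeneity one Einstein equations and Painlev\'e analysis, J. Geom. Phys. 38 (2001) 183--206.

\bibitem{DW01b}
A.~Dancer, M.~Y. Wang, Ricci-flat warped products and Painlev\'e analysis, J. Math. Phys. 42 (2001) 3609--3614.

\bibitem{Bohm}
C.~B\"ohm, Non-compact cohomogeneity one Einstein manifolds, Bull. Soc. Math. France 127 (1999) 135--177.

\bibitem{WZ}
M.~Y. Wang, W.~Ziller, Existence and non-existence of homogeneous Einstein metrics, Invent. Math. 84 (1986) 177--194.

\bibitem{KT}
V.~V. Kozlov, D.~V. Treshchev, Polynomial integrals of Hamiltonian systems with exponential interaction, Math. USSR-Izv. 34 (1990) 555--574.

\bibitem{Demina}
M.~V. Demina, The method of Puiseux series and invariant algebraic curves, Commun. Contemp. Math. 24 (2022) 2150007.

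\bibitem{Casale}
G.~Casale, Feuilletages singuliers de codimension un, groupo\"ide de Galois et int\'egrales premi\`eres, Ann. Inst. Fourier 56 (2006) 735--779.

\bibitem{Lie}
S.~Lie, Theorie der Transformationsgruppen I, Math. Ann. 16 (1880) 441--528.

\end{thebibliography}

\end{document}
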